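\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title[$L_p$-Christoffel-Minkowski problem for $p<1$]
{Existence and uniqueness of solutions to the $L_p$-Christoffel-Minkowski problem for $p<1$ with non-constant data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p\geq1$, the even $L_p$-Christoffel-Minkowski problem of order $k$ with data $\psi$ is solved under the condition that $\psi^{-1/(k+p-1)}$ is a support function. Convexity comes from the constant rank theorem and uniqueness from the $L_p$-Brunn-Minkowski inequality, and neither is available for $p<1$. We prove that if this support function is even and uniformly convex, then there is exactly one even strictly convex solution for $1-\gamma k\leq p<1$, where $\gamma>0$ depends only on the pinching of the data and not on $k$ or the dimension. For $k=1$ we prove existence for all $0<p<1$ under the classical condition itself. We also obtain existence in the whole range $1-k<p<1$ under an absolute pinching condition, and we show that for $k<n$ uniqueness for general even data fails at every $p$ in this range.
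\end{abstract}

\maketitle

{\small\noindent{\bf Keywords}: $L_p$-Christoffel-Minkowski problem, existence, uniqueness, convex solutions.

\noindent{\bf MSC}: Primary 35J60, Secondary 52A20, 52A39.}

\section{Introduction}

A basic question of convex geometry is whether a convex body can be recovered from one of its area measures. Firey's $p$-sum of convex bodies \cite{Fi} led Lutwak \cite{Lu93} to an $L_p$ version of this question. Let $K\subset\R^{n+1}$, $n\geq2$, be a convex body with the origin in its interior, let $h_K$ be its support function, and let $S_k(K,\cdot)$, $1\leq k\leq n$, be its $k$-th area measure. The $L_p$-Christoffel-Minkowski problem asks which measures on $\Sn$ have the form $h_K^{1-p}\,dS_k(K,\cdot)$, and whether such a measure determines $K$. For a measure with a positive density the problem becomes
\begin{equation}\label{CM}
\sigma_k(u_{ij}+u\delta_{ij})=\psi(x)u^{p-1}\quad\mbox{on }\Sn,
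\end{equation}
where $u_{ij}$ are covariant derivatives in an orthonormal frame and $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues. A solution always means a positive $C^2$ solution. It is called strictly convex if $(u_{ij}+u\delta_{ij})$ is positive definite, and even if $u(-x)=u(x)$.

The case $k=n$ is the $L_p$-Minkowski problem, see \cite{Lu93,CW06,Sch}. For $-n-1<p<1$ and constant $\psi$, uniqueness is due to Brendle-Choi-Daskalopoulos \cite{BCD}. For even data and $0\leq p<1$ it is tied to the logarithmic Brunn-Minkowski inequality, of which a proof is presented in the recent preprint \cite{OAI}. For $p<0$ it can fail \cite{JLW}, but it holds when a solution is known to have pinched curvature \cite{Mil,IM24}.

For $k<n$ a solution of \eqref{CM} need not be convex, and some hypothesis on $\psi$ is required. The standard one is
\begin{equation}\label{GM}
g_{ij}+g\delta_{ij}\geq0,\qquad\mbox{where } g=\psi^{-\frac1{k+p-1}}.
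\end{equation}
Under \eqref{GM}, strictly convex solutions were found by Guan-Ma \cite{GM} for $p=1$ and centered $\psi$, by Hu-Ma-Shen \cite{HMS} for $p\geq k+1$ (up to a constant factor in $\psi$ if $p=k+1$), and by Guan-Xia \cite{GX} for $1<p<k+1$ and even $\psi$; see also \cite{Iv19,LWW}. The constant rank theorem behind these results needs $p\geq1$. So does the $L_p$-Brunn-Minkowski inequality which gives uniqueness: for $k<n$ and $0\leq p<1$ it is false even for origin-symmetric bodies \cite{PS}.

To our knowledge, the existence and uniqueness results for $p<1$ and $k<n$ all concern constant or nearly constant data. Chen \cite{Chen} proved that
\begin{equation}\label{Chen}
\begin{gathered}
\mbox{if $1-k<p<1$ and $\psi$ is constant,}\\
\mbox{then every strictly convex solution of \eqref{CM} is constant.}
\end{gathered}
\end{equation}
See McCoy \cite{Mc} for $p=1-k$ and Ivaki-Milman \cite{IM23} for another approach in the even case. Guan \cite{Guan} obtained a non-collapsing estimate for even convex solutions when $0<p<1$. For $0\leq p<1$, $(p,k)\neq(0,1)$, Patsalos-Saroglou \cite{PS} proved that there is a unique even solution if $\psi$ is even and lies in a $C^\alpha$ neighborhood of $1$ whose size depends on $n$ and $p$. They raised the question of whether this restriction is needed. Uniqueness among suitably centered bodies which are $C^2$-close to the ball is proved in \cite{DGL}.

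In this paper we treat data which may be far from constant. We use a quantitative form of \eqref{GM}: for some $\Lambda\geq1$,
\begin{equation}\label{pinch}
\Lambda^{-1}g\,\delta_{ij}\leq g_{ij}+g\delta_{ij}\leq\Lambda g\,\delta_{ij},\qquad g=\psi^{-\frac1{k+p-1}}.
\end{equation}
Every smooth $\psi>0$ for which \eqref{GM} is strict satisfies \eqref{pinch} for some $\Lambda$. Our main results are the following two theorems.

\begin{theorem}\label{main}
For every $\Lambda\geq1$ there is $\gamma\in(0,1)$, depending only on $\Lambda$, with the following property. Let $1\leq k\leq n$ and
$$1-\gamma k\leq p<1,$$
and let $\psi$ be a smooth positive even function satisfying \eqref{pinch}. Then \eqref{CM} has exactly one even strictly convex solution.
\end{theorem}

\begin{remark}
For fixed $n$ and $g$, existence for $p$ very close to $1$ follows from \cite{GM} and the implicit function theorem. The point of Theorem \ref{main} is that the range of $p$ grows linearly in $k$, uniformly in $n$, and that no closeness or pinching is assumed of the solutions. Thus, for any $\Lambda$, it applies to the logarithmic problem $p=0$ and to any given negative $p$ as soon as $k\geq(1-p)/\gamma$.
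\end{remark}

For $k=1$, which is the only case with $k<n$ in $\R^3$, condition \eqref{GM} alone gives existence in the whole range $1-k<p<1$.

\begin{theorem}\label{linear}
Let $k=1$ and $0<p<1$. Assume that $\psi=g^{-p}$, where $g$ is a positive even support function, or that $\psi$ is a finite sum of such functions. Then \eqref{CM} has an even strictly convex solution $u=h_K$, of class $C^{2,\alpha}$ for all $\alpha<1$. Moreover, for all origin-symmetric convex bodies $K'$,
\begin{equation}\label{LpM}
\frac{\int_{\Sn}\psi h_{K'}^p}{\int_{\Sn}\psi h_K^p}\geq\Big(\frac{V_2(K')}{V_2(K)}\Big)^{p/2},
\end{equation}
where $V_2$ is the second intrinsic volume.
\end{theorem}

For general $k$ we reach the whole range when $\Lambda$ is below an absolute constant. Under a stronger restriction the symmetry can be dropped.

\begin{theorem}\label{whole}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $1\leq k\leq n$, $1-k<p<1$, and let $\psi$ be a smooth positive function satisfying \eqref{pinch}.

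(i) If $\psi$ is even and $\Lambda\leq1+\varepsilon_0$, then \eqref{CM} has an even strictly convex solution.

(ii) If $\Lambda\leq1+\varepsilon_0\frac{1-p}{k}$, then \eqref{CM} has a strictly convex solution.
\end{theorem}

Finally, uniqueness cannot hold without a hypothesis on $\psi$, however close $p$ is to $1$. This answers the question in \cite{PS}.

\begin{theorem}\label{non}
Let $1\leq k\leq n-1$ and $1-k<p<1$. There is a smooth positive even $\psi$ for which \eqref{CM} has at least two even strictly convex solutions.
\end{theorem}

We describe the ideas. Let $\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of $(u_{ij}+u\delta_{ij})$ and let $\theta=\frac{1-p}k$. As in \cite{BCD,Chen}, we apply the maximum principle to weighted eigenvalues. Our auxiliary functions are
$$(u+c)\lambda_1,\quad\mbox{with } c=\min\Big\{\max u,\frac{\min u}{4\theta}\Big\},\qquad\mbox{and}\qquad u^\theta\lambda_n.$$
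The shift $c$ makes the upper bound for $\lambda_1$ too strong for a thin symmetric body to satisfy. (That curvature bounds control thinness was used in \cite{CW00,HI}.) The second function takes the place of the constant rank theorem, in the spirit of the pinching estimates in \cite{And07,Iv19}. The $L_p$-Brunn-Minkowski inequality is replaced by a spectral gap on even functions. To prove it we apply a Poincar\'e inequality to the odd derivatives of an even function, a device from \cite{CFM} which was used for $k=n$ in \cite{KM,Mil}. We combine this with a concavity estimate for $\log\sigma_k$ which has the right order in $n$ and $k$.

Theorem \ref{linear} rests on a different observation. The function $g^pu^{1-p}$ need not be a support function, but its reciprocal is an average of reciprocals of support functions:
\begin{equation}\label{mix}
g^{-p}u^{p-1}=p(1-p)\int_0^\infty\frac{t^{-p}\,dt}{\max\{g,tu\}}.
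\end{equation}
By evenness, the theorem of Guan-Ma applies to each term separately.

\begin{remark}
Our results leave two questions open.

(i) For $2\leq k<n$ and even $\psi$, does \eqref{GM} alone give existence for all $1-k<p<1$?

(ii) Are the solutions in Theorems \ref{linear} and \ref{whole} unique?
\end{remark}

\section{The proof of Theorem \ref{main}}

Let $1-k<p<1$ and let $\psi$ be smooth and satisfy \eqref{pinch}. We write $D$ for the Levi-Civita connection of $\Sn$ and set
$$\theta=\frac{1-p}k\in(0,1),\quad\beta=1-\theta,\quad b_{ij}=u_{ij}+u\delta_{ij},\quad F=\Big(\sigma_k\Big/\binom nk\Big)^{1/k}.$$
Multiplying $\psi$ by a constant only rescales the solutions. Hence we may write \eqref{CM} as
\begin{equation}\label{eq}
F(b)=f:=e^{\varphi}u^{-\theta},\qquad\varphi=-\beta\log g,\qquad\max g=1.
\end{equation}
Strictly convex solutions are smooth by elliptic regularity.

Along a great circle, at an extremum of $g'/g$ we have $(g'/g)^2=g''/g\leq\Lambda-1$. So $(g'/g)^2\leq\Lambda-1$ everywhere, and $|(\log g)''|\leq2(\Lambda-1)$. Since $\log g$ and its gradient vanish at a maximum point of $g$, we get
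\begin{equation}\label{data}
\varphi\geq0,\qquad\varphi+|D\varphi|+\|D^2\varphi\|_{\rm op}\leq C_0\beta(\Lambda-1),
\end{equation}
with an absolute constant $C_0$. The functions $g_s=1-s+sg$, $0\leq s\leq1$, also have maximum $1$ and satisfy the inequalities in \eqref{pinch}.

For $\lambda_1\geq\dots\geq\lambda_n>0$ let $F_i$ and $F_{ij}$ be the partial derivatives of $F$ with respect to the eigenvalues, and put
$$\cF=\sum_iF_i,\qquad w_i=\frac{F_i\lambda_i}F>0.$$
Upper indices denote derivatives with respect to the matrix entries.

\begin{proposition}\label{sigma}
(1) $F$ is concave, $\lambda_n\leq F\leq\lambda_1$, $\sum_iw_i=1$ and $\cF\geq1$.

(2) $F_1\leq\dots\leq F_n$ and $w_1\geq\dots\geq w_n$.

(3) $\log F\leq\sum_iw_i\log\lambda_i$, and for all $y\in\R^n$
$$\frac1F\sum_{i,j}F_{ij}\lambda_iy_i\lambda_jy_j\geq\Big(\sum_iw_iy_i\Big)^2-\sum_iw_iy_i^2.$$

(4) At a diagonal matrix, for any symmetric matrix $B$,
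$$F^{ij,rs}B_{ij}B_{rs}=\sum_{i,j}F_{ij}B_{ii}B_{jj}+2\sum_{j<i}\frac{F_j-F_i}{\lambda_j-\lambda_i}B_{ij}^2,$$
where the quotient is a limit if $\lambda_j=\lambda_i$.
\end{proposition}

\begin{proof}
For the concavity see \cite{CNS}; with homogeneity it gives $\cF\geq F(1,\dots,1)=1$. For (4) see \cite{And07}. The rest of (1) and (2) is immediate from the definition of $\sigma_k$. Since $\sigma_k$ has nonnegative coefficients, $y\mapsto\log F(\lambda_1e^{y_1},\dots,\lambda_ne^{y_n})$ is convex. The inequalities in (3) say that at $y=-\log\lambda$ it lies above its tangent plane at $0$, and that its Hessian at $0$ is nonnegative.
\end{proof}

Let $u$ be a strictly convex solution of \eqref{eq}. Put $v=\log u$ and $L=F^{ij}D_iD_j$, so that $Lu=f-\cF u$. At a given point we always choose a frame in which $b={\rm diag}(\lambda_1,\dots,\lambda_n)$. The tensor $b_{ij;l}$ is symmetric, and $b_{ll;ii}=b_{ii;ll}+b_{ll}-b_{ii}$. Differentiating \eqref{eq} twice in the direction $e_l$ therefore gives
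\begin{equation}\label{twice}
\begin{split}
\frac1f\sum_iF_ib_{ll;ii}={}&\varphi_{ll}-\beta-\frac{\theta\lambda_l}u+\frac{\cF\lambda_l}f+\theta v_l^2+(\varphi_l-\theta v_l)^2\\
&-\frac1fF^{ij,rs}b_{ij;l}b_{rs;l}.
\end{split}
\end{equation}
If $\mu$ is a constant multiple of $u^{-\theta}$, then
\begin{equation}\label{Lmu}
\frac{L\mu}f=-\frac{\theta\mu}u+\theta\frac{\cF\mu}f+\theta(1+\theta)\frac\mu f\sum_iF_iv_i^2.
\end{equation}

Multiple eigenvalues are handled by \cite[Lemma 5]{BCD}, in the following form. If $\mu$ is smooth, $\mu\geq\lambda_1$ everywhere and $\mu=\lambda_1$ at $x_0$, then at $x_0$
\begin{equation}\label{BCD}
\begin{gathered}
b_{ij;l}=\mu_l\delta_{ij}\quad\mbox{if }\lambda_i=\lambda_j=\lambda_1,\\
\mu_{ii}\geq b_{11;ii}+2\sum_{\lambda_j<\lambda_1}\frac{b_{1j;i}^2}{\lambda_1-\lambda_j}.
\end{gathered}
\end{equation}
Applied to $-b$, this gives the corresponding statement for $\lambda_n$.

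\begin{lemma}\label{upper}
Let $\mu$ and $x_0$ be as above. Then at $x_0$ we have $\mu_i=0$ whenever $i>1$ and $\lambda_i=\lambda_1$, and
$$\frac{L\mu}f\geq\varphi_{11}-\beta-\frac{\theta\mu}u+\frac{\cF\mu}f+\theta v_1^2+(\varphi_1-\theta v_1)^2+\frac2f\sum_{\lambda_i<\lambda_1}\frac{F_i\mu_i^2}{\lambda_1-\lambda_i}.$$
\end{lemma}

\begin{proof}
By \eqref{BCD}, $\mu_i=b_{11;i}=b_{1i;1}$, which vanishes if $i>1$ and $\lambda_i=\lambda_1$. By Proposition \ref{sigma} and \eqref{BCD},
\begin{gather*}
-F^{ij,rs}b_{ij;1}b_{rs;1}\geq2\sum_{\lambda_i<\lambda_1}\frac{F_i-F_1}{\lambda_1-\lambda_i}\mu_i^2,\\
L\mu\geq\sum_iF_ib_{11;ii}+2\sum_{\lambda_i<\lambda_1}\frac{F_1\mu_i^2}{\lambda_1-\lambda_i}.
\end{gather*}
Now use \eqref{twice} with $l=1$.
\end{proof}

\begin{lemma}\label{lower}
At a minimum point of $u^\theta\lambda_n$ put
$$\tau=\sum_iw_i\Big(1-\frac{\lambda_n}{\lambda_i}\Big)\in[0,1),\qquad\theta'=\theta(1-w_n).$$
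Then there is $Q\geq0$ such that, at this point,
$$\beta\tau\leq\varphi_{nn}+\theta'v_n^2-Q\qquad\mbox{and}\qquad\tau Q\geq(\varphi_n-\theta'v_n)^2.$$
\end{lemma}

\begin{proof}
Let $\mu$ be the multiple of $u^{-\theta}$ which touches $\lambda_n$ from below at this point. Set
$$J=\{j:\lambda_j>\lambda_n\},\quad t_i=1-\frac{\lambda_n}{\lambda_i},\quad y_i=\frac{b_{ii;n}}{\lambda_i},\quad Q=\sum_{i\in J}\frac{w_iy_i^2}{t_i}.$$
By \eqref{BCD} for $-b$, we have $y_i=\mu_n/\mu=-\theta v_n$ for $i\notin J$. If some $i\neq n$ is not in $J$, then $\mu_n=b_{ii;n}=b_{in;i}=0$. So in all cases
$$\sum_{i\notin J}w_iy_i=-\theta w_nv_n,\qquad\sum_{i\notin J}w_iy_i^2=\theta^2w_nv_n^2.$$
Differentiating \eqref{eq} gives $\sum_iw_iy_i=\varphi_n-\theta v_n$. Hence $\sum_{i\in J}w_iy_i=\varphi_n-\theta'v_n$, and the second claim is the Cauchy-Schwarz inequality.

Again by \eqref{BCD},
$$L\mu\leq\sum_iF_ib_{nn;ii}-P,\qquad P=2\sum_i\sum_{j\in J}\frac{F_ib_{ij;n}^2}{\lambda_j-\lambda_n}.$$
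Consider a pair $j<i$. If $j\notin J$, then $b_{ij;n}=0$. If $j\in J$, then by Proposition \ref{sigma}(2)
$$\frac{F_j-F_i}{\lambda_j-\lambda_i}+\frac{F_i}{\lambda_j-\lambda_n}\geq\frac{F_j\lambda_j-F_i\lambda_i}{\lambda_j(\lambda_j-\lambda_i)}\geq0.$$
Thus the terms with $i\neq j$ may be dropped, and Proposition \ref{sigma}(3),(4) give
\begin{align*}
\frac1f\big(F^{ij,rs}b_{ij;n}b_{rs;n}+P\big)&\geq(\varphi_n-\theta v_n)^2-\sum_iw_iy_i^2+2Q\\
&\geq(\varphi_n-\theta v_n)^2-\theta^2w_nv_n^2+Q.
\end{align*}
Since $\cF\mu/f=1-\tau$, it follows from \eqref{twice} and \eqref{Lmu} that
$$\theta(1-\tau)+\theta(1+\theta)w_nv_n^2\leq\varphi_{nn}-\beta+1-\tau+\theta v_n^2+\theta^2w_nv_n^2-Q.$$
This is the first claim.
\end{proof}

Evenness enters the a priori estimates only through the next lemma; compare \cite{CW00}.

\begin{lemma}\label{thin}
Let $u\in C^2(\Sn)$ be even, with $0<a\leq\lambda_n\leq\lambda_1\leq A$ everywhere. Then $r=\min u$ and $R=\max u$ satisfy
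$$a\leq r\leq R\leq A,\qquad|Du|\leq R,\qquad R^2\leq4Ar.$$
\end{lemma}

\begin{proof}
Along a unit speed great circle, $a\leq u''+u\leq A$ and
$$u(s)=u(0)\cos s+u'(0)\sin s+\int_0^s\sin(s-t)(u''+u)(t)\,dt.$$
Taking $s=\pi$ gives $a\leq u(0)\leq A$. The body with support function $u$ lies in the ball of radius $R$ and contains the points $Du+ux$, so $|Du|\leq R$. It also contains $\pm Re$, where $e$ is a maximum point of $u$, so $u(x)\geq R|x\cdot e|$. Follow a great circle from a minimum point of $u$ towards the nearer of $\pm e$. For $0\leq s\leq\pi/4$ we obtain
$$R\sin s\leq u(s)\leq r+A(1-\cos s)\leq r+A\sin^2s.$$
Choose $\sin s=R/(2A)\leq1/2$.
\end{proof}

We also need a quantitative concavity of $\log\sigma_k$. The monotonicity used in its proof is a general property of hyperbolic polynomials, see \cite{Gu}. Below $|B|^2=\sum_{i,j}B_{ij}^2$.

\begin{lemma}\label{conc}
At a symmetric matrix $M$ with $0<M\leq AI$, for every symmetric matrix $B$,
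$$\frac{\sigma_k^{ij,rs}B_{ij}B_{rs}}{\sigma_k}-\Big(\frac{\sigma_k^{ij}B_{ij}}{\sigma_k}\Big)^2\leq-\frac{k(k-1)}{n(n-1)}\frac{|B|^2}{A^2}.$$
\end{lemma}

\begin{proof}
The left side is $q(M)=(\log\sigma_k)''(M)[B,B]$. Let $\Gamma_k$ be the component of $\{\sigma_k>0\}$ containing $I$. It is convex, and $(\sigma_k^{ij})>0$ on it \cite{CNS}. For a unit vector $e$, the function $s\mapsto\sigma_k(M-se\otimes e)$ is affine. Hence on $\Gamma_k$
$$\frac{\sigma_k(M)}{\sigma_k^{ij}(M)e_ie_j}=\sup\{s:M-se\otimes e\in\Gamma_k\},$$
which is positive and concave in $M$. Its reciprocal, the derivative of $\log\sigma_k$ in the direction $e\otimes e$, is therefore convex. So $q$ is nondecreasing in every direction $e\otimes e$, and
$$q(M)\leq q(AI)=\frac1{A^2}\Big[\frac{k(k-1)}{n(n-1)}\big((\tr B)^2-|B|^2\big)-\frac{k^2}{n^2}(\tr B)^2\Big].$$
Since $\frac{k-1}{n-1}\leq\frac kn$, the lemma follows.
\end{proof}

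We now prove Theorem \ref{main} in four steps. Let $g$ be even, let $\theta\leq\gamma$, and let $u$ be any even strictly convex solution of \eqref{eq}. In Steps 1--3, $C$ denotes constants depending only on $\Lambda$, and $\gamma$ is decreased finitely many times in terms of $\Lambda$ only. We start with $\gamma<1/(192\Lambda)$. Put $r=\min u$, $R=\max u$ and $A=\max\lambda_1$.

\medskip
\textbf{Step 1}: we show that $C^{-1}\leq u\leq C$, $|Dv|\leq C$ and $1\leq A\leq C$.
\medskip

Set
$$c=\min\Big\{R,\frac r{4\theta}\Big\},\qquad N=\max_{\Sn}\,(u+c)\lambda_1,\qquad\mu=\frac N{u+c}.$$
Then $\mu\geq\lambda_1$, with equality at some point $x_0$, and
$$\frac{L\mu}f=-\frac\mu{u+c}+\frac u{u+c}\frac{\cF\mu}f+\frac2f\sum_i\frac{F_i\mu_i^2}\mu.$$
We insert this in Lemma \ref{upper}. Since $\lambda_1-\lambda_i\leq\mu$, the terms with $i>1$ in the last sum are absorbed. The term $i=1$ equals $2w_1u_1^2/(u+c)^2$. Also $\varphi_{11}-\beta\geq-\Lambda$ by \eqref{pinch}. So at $x_0$
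$$\frac\mu{u+c}-\frac{\theta\mu}u\leq\Lambda+\frac{2u_1^2}{(u+c)^2}.$$
By the choice of $c$ we have $\theta(u+c)/u\leq1/2$ and $u+c\leq2R$. Multiplying by $(u+c)^2$, we get $N/2\leq(4\Lambda+2)R^2$, so that
$$A\leq\frac Nc\leq\frac{12\Lambda R^2}c.$$
Now $R^2\leq4Ar$ gives $c\leq48\Lambda r<r/(4\theta)$. Hence $c=R$, and
$$R\leq48\Lambda r,\qquad R\leq A\leq12\Lambda R,\qquad|Dv|\leq48\Lambda.$$
At a maximum point of $u$ we have $b\leq RI$, and at a minimum point $b\geq rI$. So \eqref{eq} and \eqref{data} give $R\geq1$ and $r\leq C$. This proves Step 1.

\medskip
\textbf{Step 2}: we show that $\lambda_n\geq C^{-1}$.
\medskip

By Step 1 it suffices to prove this at a minimum point of $u^\theta\lambda_n$. By \eqref{pinch},
$$\varphi_{nn}=-\beta\frac{g_{nn}}g+\frac{\varphi_n^2}\beta\leq\beta\Big(1-\frac1\Lambda\Big)+\frac{\varphi_n^2}\beta.$$
Lemma \ref{lower} gives $Q\geq(\varphi_n-\theta'v_n)^2\geq\varphi_n^2-2\theta|\varphi_nv_n|$, and hence
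$$\beta\tau\leq\beta\Big(1-\frac1\Lambda\Big)+\theta\Big(\frac{\varphi_n^2}\beta+2|\varphi_nv_n|+v_n^2\Big)\leq\beta\Big(1-\frac1\Lambda\Big)+C\theta.$$
If $\gamma$ is small, it follows that
$$\sum_iw_i\frac{\lambda_n}{\lambda_i}=1-\tau\geq\frac1{2\Lambda}.$$
So the weights $w_i$ with $\lambda_i\leq4\Lambda\lambda_n$ add up to at least $1/(4\Lambda)$. By Proposition \ref{sigma}(3),
$$\log\frac Af\geq\sum_iw_i\log\frac A{\lambda_i}\geq\frac1{4\Lambda}\log\frac A{4\Lambda\lambda_n}.$$
Since $1\leq A\leq C$ and $f\geq C^{-1}$, Step 2 follows.

Thus there is $\kappa=\kappa(\Lambda)\geq1$ such that
\begin{equation}\label{kappa}
\kappa^{-1}I\leq b\leq\kappa I,\qquad\kappa^{-1}\leq u\leq\kappa.
\end{equation}
We fix $\kappa$ and require in addition that $3\kappa^{12}\gamma<1$.

\medskip
\textbf{Step 3}: we show that the linearization of \eqref{CM} at $u$,
\begin{equation}\label{lin}
\mathcal A_uh=\sigma_k^{ij}(b)(h_{ij}+h\delta_{ij})+k\theta\,\sigma_k(b)\frac hu,
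\end{equation}
has no even kernel.
\medskip

Let $h$ be even with $\mathcal A_uh=0$. If $k=1$, then $|\Delta h+nh|\leq n\theta\kappa^2|h|$. On even functions all eigenvalues of $\Delta+n$ have modulus at least $n$, so $h=0$.

Let $k\geq2$, $B_{ij}=h_{ij}+h\delta_{ij}$ and $d\nu=\sigma_k(b)\,dx$. The tensor $\sigma_k^{ij}(b)$ is divergence free. So $\mathcal A_u$ is symmetric in $L^2(\Sn)$, and for arbitrary smooth $u$ and $h$
$$\int u\,\sigma_k^{ij}B_{ij}=k\int h\,\sigma_k,\qquad\int u\,\sigma_k^{ij,rs}B_{ij}B_{rs}=(k-1)\int h\,\sigma_k^{ij}B_{ij}.$$
The second identity comes from the first by varying $u$ in the direction $h$. In our case $\sigma_k^{ij}B_{ij}=-k\theta\sigma_kh/u$. So the first identity gives $\int h\,d\nu=0$. The second one and Lemma \ref{conc} give
$$\frac{k(k-1)}{n^2\kappa^2}\int u|B|^2d\nu\leq\big(k^2\theta^2+k(k-1)\theta\big)\int\frac{h^2}u\,d\nu,$$
and therefore
\begin{equation}\label{Bup}
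\int|B|^2d\nu\leq3\kappa^4n^2\theta\int h^2d\nu.
\end{equation}

For a bound in the other direction we use the local form of the Alexandrov-Fenchel inequality (see \cite{And97,IM23}):
$$k\int\zeta^2u\,\sigma_k\leq\int u^2\sigma_k^{ij}\zeta_i\zeta_j\qquad\mbox{whenever }\int\zeta u\,\sigma_k=0.$$
By Proposition \ref{sigma}(2), the largest eigenvalue of $(\sigma_k^{ij})$ is $k\sigma_kw_n/\lambda_n\leq k\kappa\sigma_k/n$. Hence for all smooth $\zeta$
$$\min_{a\in\R}\int(\zeta-a)^2d\nu\leq\frac{\kappa^4}n\int|D\zeta|^2d\nu.$$
We apply this to $h$ and to the components of the map $Y=Dh+hx:\Sn\to\R^{n+1}$. These components are odd and $\nu$ is even, so they have mean zero. Since $D_iY=B_{ij}e_j$, we obtain with \eqref{Bup}
$$\int h^2d\nu\leq\frac{\kappa^4}n\int|Y|^2d\nu\leq\frac{\kappa^8}{n^2}\int|B|^2d\nu\leq3\kappa^{12}\theta\int h^2d\nu.$$
So $h=0$.

\medskip
\textbf{Step 4}: we count the solutions.
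\medskip

Let $\mathcal M$ be the set of pairs $(s,u)$, where $s\in[0,1]$ and $u$ is an even strictly convex solution of
\begin{equation}\label{path}
F(b)=g_s^{-\beta}u^{-\theta},\qquad g_s=1-s+sg.
\end{equation}
Steps 1--3 apply to every such pair. By \eqref{kappa} the concave equation \eqref{path} is uniformly elliptic on $\mathcal M$. The Evans-Krylov and Schauder estimates then show that $\mathcal M$ is compact in $[0,1]\times C^{2,\alpha}(\Sn)$. By Step 3, $\mathcal A_u$ is an isomorphism between the even subspaces of $C^{2,\alpha}$ and $C^\alpha$. By the implicit function theorem, the projection $\mathcal M\to[0,1]$ is a local homeomorphism. So the number of solutions is finite and does not depend on $s$. For $s=0$ the only solution is $u\equiv1$, by \eqref{Chen}. This completes the proof. \qed

\section{The proof of Theorem \ref{linear}}

We use the following case of the theorem of Guan-Ma \cite{GM}: if $G\in C^2(\Sn)$ is positive and even and $G_{ij}+G\delta_{ij}\geq0$, then the unique even solution of $\Delta h+nh=1/G$ is strictly convex.

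In this section a support function may belong to a convex set with empty interior. Let $\mathcal C$ be the set of those $f\in L^1(\Sn)$ which equal $\Delta h+nh$ in the sense of distributions for some even support function $h$. This $h$ is unique, because $\Delta+n$ has no even kernel.

\begin{lemma}\label{cone}
$\mathcal C$ is a closed convex cone in $L^1(\Sn)$, and it contains $1/G$ for every positive even support function $G$. If $\psi$ is as in Theorem \ref{linear} and $u\not\equiv0$ is an even support function, then $\psi u^{p-1}\in\mathcal C$.
\end{lemma}

\begin{proof}
Clearly $\mathcal C$ is a convex cone. The identity $n\int h=\int f$ bounds $h$ in terms of $\|f\|_{L^1}$, so $\mathcal C$ is closed by Blaschke's selection theorem. Approximating $G$ uniformly by smooth even support functions, we get $1/G\in\mathcal C$ from the theorem of Guan-Ma.

For the last claim we may assume $\psi=g^{-p}$. If $u>0$, formula \eqref{mix} is checked by splitting the integral at $t=g/u$, and the integral converges uniformly on $\Sn$. Each $\max\{g,tu\}$ is a positive even support function, so $g^{-p}u^{p-1}\in\mathcal C$. In general $u(x)\geq|x\cdot e|$ for some $e\neq0$, so $u^{p-1}\in L^1$ because $p>0$. Hence $g^{-p}(u+\varepsilon)^{p-1}\to g^{-p}u^{p-1}$ in $L^1$ as $\varepsilon\downarrow0$.
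\end{proof}

For Lipschitz functions on $\Sn$ set
$$\cV(u,h)=\int_{\Sn}(nuh-Du\cdot Dh).$$
Then $\cV(h_K,h_K)$ is a fixed positive multiple of $V_2(K)$, and in particular it is continuous in $K$ (see \cite{Sch}). The form $\cV$ is negative definite on even functions of mean zero.

\medskip
\textbf{Step 1}: we find a convex weak solution.
\medskip

The scale invariant quotient
$$\cV(u,u)\Big(\int\psi u^p\Big)^{-2/p}$$
is continuous on the compact set of even support functions with $\int u=1$. Let $u$ be a maximizer. The maximum is positive, so after rescaling we may assume $\cV(u,u)=\int\psi u^p>0$. By Lemma \ref{cone} there is an even support function $h$ with
$$\Delta h+nh=\psi u^{p-1}.$$
Testing this equation with $u$ gives $\cV(h,u)=\cV(u,u)$. For $t\geq0$ the function $u+th$ is a competitor, and by monotone convergence $\int\psi(u+th)^p$ has right derivative $p\int\psi u^{p-1}h$ at $t=0$. So maximality gives
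$$\cV(u,h)\leq\int\psi u^{p-1}h=\cV(h,h).$$
Thus $z=h-u$ satisfies $\cV(z,u)=0$ and $\cV(z,z)\geq0$. Choose $a\in\R$ such that $z-au$ has mean zero. Then
$$\cV(z-au,z-au)=\cV(z,z)+a^2\cV(u,u)\geq0,$$
so $z=au$, and $\cV(z,u)=0$ forces $a=0$. Hence $h=u$, that is,
\begin{equation}\label{weak}
\Delta u+nu=\psi u^{p-1}.
\end{equation}
The maximality of $u$ is the inequality \eqref{LpM}.

\medskip
\textbf{Step 2}: we show that $u$ is positive and strictly convex.
\medskip

Extend $u$ and $\psi$ to $\R^{n+1}\setminus\{0\}$ as homogeneous functions of degrees $1$ and $-p$. Then \eqref{weak} reads $\Delta_{\R^{n+1}}u=\psi u^{p-1}$. Suppose that $u(e)=0$ for some $e\in\Sn$. Since $u$ is a seminorm, $u(x+te)=u(x)$ for all $t$. The equation then gives $\psi(x+te)=\psi(x)>0$ whenever $u(x)>0$. This is impossible, because $\psi(x+te)\to0$ as $t\to\infty$.

So $u>0$ on $\Sn$. The right side of \eqref{weak} is then Lipschitz, and $u\in C^{2,\alpha}$ for all $\alpha<1$. For all large $t$ we have $\max\{g,tu\}=tu$ on $\Sn$. Splitting off this part of the integral \eqref{mix}, we can write
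$$\psi u^{p-1}=\frac cu+f_1,\qquad c>0,\quad f_1\in\mathcal C.$$
By the theorem of Guan-Ma with $G=u/c$, the function $u$ is the sum of a strictly convex function and a support function. Hence $u$ is strictly convex. \qed

\section{The proof of Theorem \ref{whole}}

We return to the notation of Section 2. In case (i) we put $\vartheta=1$ and consider only even functions. In case (ii) we put $\vartheta=\theta$. In Steps 1--3 all constants $C$ are absolute. We shall fix a small absolute constant $\rho\leq1/2$, then a smaller one $\eta_0\leq1/16$, and set $\eta=\eta_0\vartheta$ and $\varepsilon_0=\eta_0^2$. By \eqref{data}, the function $\varphi=-\beta\log g_s$ satisfies, for all $s\in[0,1]$,
\begin{equation}\label{small}
\varphi\geq0,\qquad\varphi+|D\varphi|+\|D^2\varphi\|_{\rm op}\leq C\beta\eta_0\eta.
\end{equation}
Let $u$ be a solution of \eqref{path} such that
\begin{equation}\label{O}
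|u-1|\leq\rho,\qquad1-\eta\leq u^\theta\lambda_i\leq1+\eta\quad(1\leq i\leq n).
\end{equation}
We prove that all these inequalities are strict.

\medskip
\textbf{Step 1}: $|u-1|<\rho$.
\medskip

Along a great circle, $z=u-1$ satisfies
$$|z''+\omega^2z|\leq C(\eta+\theta z^2),\qquad\omega=\sqrt{1+\theta}\in(1,\sqrt2).$$
It has period $T=\pi$ in case (i) and $T=2\pi$ in case (ii). The periodic Green function is $\cos(\omega(t-T/2))/(2\omega\sin(\omega T/2))$, $0\leq t\leq T$, and $|\sin(\omega T/2)|\geq\vartheta/2$ in both cases. So $\|z\|_\infty+\|z'\|_\infty\leq C(\eta_0+\|z\|_\infty^2)$. We fix $\rho$ with $C\rho\leq1/2$ and obtain $|u-1|+|Du|\leq C\eta_0$, which is less than $\rho$ for small $\eta_0$. In particular,
\begin{equation}\label{grad}
\theta|Dv|^2\leq C\eta_0\eta.
\end{equation}

\medskip
\textbf{Step 2}: $u^\theta\lambda_1<1+\eta$.
\medskip

Otherwise $\mu=(1+\eta)u^{-\theta}$ touches $\lambda_1$ from above at some point. There $\cF\mu/f\geq(1+\eta)e^{-\varphi}\geq1+\eta/2$. Lemma \ref{upper} and \eqref{Lmu} give $\beta\eta/2\leq-\varphi_{11}+E$, where
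\begin{align*}
E={}&\theta\big((1+\theta)w_1-1\big)v_1^2-(\varphi_1-\theta v_1)^2\\
&+\frac{\theta\mu}f\sum_{\lambda_i<\lambda_1}F_iv_i^2\Big(1+\theta-\frac{2\theta\lambda_1}{\lambda_1-\lambda_i}\Big).
\end{align*}
If $\theta\leq1/2$, then $E\leq C\beta\eta_0\eta$ by \eqref{grad}, because $F_i\mu/f\leq2$ and $\beta\geq1/2$.

Let $\theta>1/2$. The sum in $E$ is nonpositive, since $\lambda_1-\lambda_i\leq2\eta\lambda_1$. By Proposition \ref{sigma}(2) and $n\geq2$ we have $w_1\leq\lambda_1/\sum_i\lambda_i\leq\frac{1+\eta}{2(1-\eta)}$. Hence
$$E\leq3\eta\theta v_1^2-\tfrac12\theta^2v_1^2+\varphi_1^2\leq\varphi_1^2.$$
In both cases \eqref{small} gives $\beta\eta/2\leq C\beta\eta_0\eta$, which is false for small $\eta_0$.

\medskip
\textbf{Step 3}: $u^\theta\lambda_n>1-\eta$.
\medskip

Otherwise Lemma \ref{lower} applies at a point where $u^\theta\lambda_n=1-\eta$. There $\tau\leq2\eta\leq1/8$, and by Proposition \ref{sigma}(3)
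$$\eta\leq\log\frac f{\lambda_n}\leq\sum_iw_i\Big(\frac{\lambda_i}{\lambda_n}-1\Big)\leq2\tau.$$
Thus $\beta\eta/2\leq\varphi_{nn}+\theta'v_n^2-Q$. If $\theta\leq1/2$, we use \eqref{grad} and $Q\geq0$. If $\theta>1/2$, then $\theta'\geq1/4$ because $w_n\leq1/2$, and
$$Q\geq8(\varphi_n-\theta'v_n)^2\geq4\theta'^2v_n^2-8\varphi_n^2\geq\theta'v_n^2-8\varphi_n^2.$$
In both cases we reach the contradiction $\beta\eta/2\leq C\beta\eta_0\eta$ again.

\medskip
\textbf{Step 4}: we conclude by degree theory.
\medskip

By the Evans-Krylov and Schauder estimates, the solutions of \eqref{path} which satisfy \eqref{O} have $\|u\|_{C^{4,\alpha}}<C_1$, with $C_1$ independent of $s$. Let $\mathcal O$ be the bounded open set of those $u$ with $\|u\|_{C^{4,\alpha}}<C_1$ for which \eqref{O} holds strictly. In case (i) we regard them as functions on $\mathbb{RP}^n$. The operators $F(b)-g_s^{-\beta}u^{-\theta}$ are elliptic on $\overline{\mathcal O}$, and by Steps 1--3 they have no zero on $\partial\mathcal O$. So their degree in $\mathcal O$, in the sense of \cite{Li89}, does not depend on $s$.

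For $s=0$ the only zero is $u\equiv1$, by \eqref{Chen}. The linearization there is $\frac1n\Delta+1+\theta$, which is invertible because $n<n(1+\theta)<2(n+1)$. Hence the degree is $\pm1$, and \eqref{path} has a solution in $\mathcal O$ for $s=1$. \qed

\section{The proof of Theorem \ref{non}}

Write $x=(x',x'')\in\R^k\times\R^{n+1-k}$. For $T>0$ consider the ellipsoid with support function
$$u_T=(T^2|x'|^2+|x''|^2)^{1/2}.$$
Let $b_T=D^2u_T+u_TI$. Then $u_T$ solves \eqref{CM} with $\psi=\psi_T:=u_T^{1-p}\sigma_k(b_T)$. Let $m(T)$ be the number of positive eigenvalues, counted with multiplicity, of the symmetric elliptic operator $\mathcal A_{u_T}$ in \eqref{lin} on even functions. For $T=1$ this operator is a positive multiple of $\Delta+n(1+\theta)$. So it is invertible and $m(1)=1$.

\medskip
\textbf{Step 1}: $m(T)\geq2$ for large $T$.
\medskip

As $T\to\infty$, $u_T/T$ converges to the support function of the unit ball $B^k\subset\R^k$. By the weak continuity of area measures \cite{Sch}, $T^{-k}\sigma_k(b_T)\,dx$ converges to a positive multiple of the uniform measure on $\Sigma=\Sn\cap\{x'=0\}$, and $\int\sigma_{k-1}(b_T)=O(T^{k-1})$. The integral $\int u_T\sigma_k(b_T)$ is a fixed multiple of the intrinsic volume $V_{k+1}$ of the ellipsoid. The ellipsoid lies in $TB^k+B^{n+1}$ and $\dim B^k=k$, so this integral is $O(T^k)$.

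Since $\dim\Sigma=n-k\geq1$, no nonzero element of $H={\rm span}\{1,x_{n+1}^2\}$ vanishes identically on $\Sigma$. We use $\sum_i\sigma_k^{ii}=(n-k+1)\sigma_{k-1}$ and the Cauchy-Schwarz inequality. For large $T$ and all $h$ in the unit sphere of $H$ they give
$$\int h\,\mathcal A_{u_T}h\geq-CT^{k-1}+(1-p)\frac{\big(\int|h|\sigma_k(b_T)\big)^2}{\int u_T\sigma_k(b_T)}\geq-CT^{k-1}+cT^k>0,$$
with $c,C>0$ independent of $T$. Step 1 follows from the min-max principle.

\medskip
\textbf{Step 2}: a second solution bifurcates from the ellipsoids.
\medskip

The operators $\mathcal A_{u_T}$ depend analytically on $T$. By the analytic Fredholm theorem they are invertible on even functions outside a discrete set of $T$, and $m$ is locally constant off this set. So there is $T_*>1$ such that $m$ takes different values on the two sides of $T_*$. For small even $h\in C^{2,\alpha}(\Sn)$ put
$$\mathcal G(h,T)=\sigma_k(b_T+D^2h+hI)-\psi_T(u_T+h)^{p-1}\in C^\alpha(\Sn).$$
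Then $\mathcal G(0,T)=0$ and $D_h\mathcal G(0,T)=\mathcal A_{u_T}$. Moreover, $\mathcal G(\cdot,T)$ is the $L^2$-gradient of $\frac1{k+1}\int u\sigma_k(b)-\frac1p\int\psi_Tu^p$ at $u=u_T+h$, with $\log u$ in place of $u^p/p$ if $p=0$.

We apply Kielh\"ofer's bifurcation theorem (\cite{Ki88}, see also \cite[Section II.7]{Ki12}). It concerns a smooth family of gradient operators with $\mathcal G(0,T)=0$, whose linearizations are Fredholm of index zero, are invertible for $T\neq T_*$ near $T_*$, and have $0$ as an isolated eigenvalue at $T_*$. It states that $(0,T_*)$ is a bifurcation point if the net number of eigenvalues crossing $0$ is not zero. All these conditions hold here. So there are even $h_j\neq0$ and $T_j\to T_*$ with $h_j\to0$ in $C^{2,\alpha}$ and $\mathcal G(h_j,T_j)=0$. For large $j$, the functions $u_{T_j}$ and $u_{T_j}+h_j$ are distinct even strictly convex solutions of \eqref{CM} with $\psi=\psi_{T_j}$. \qed

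\end{document}
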